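\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Aop}{\mathsf A_\beta}
\newcommand{\Gop}{\mathsf G_{\beta,2a}}
\newcommand{\Hop}{\mathsf H}
\newcommand{\HS}{\mathrm{HS}}

\title{A pathwise proof of the operator level hard-to-soft transition for $\beta$-ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dumaz, Li and Valk\'o coupled the hard and soft edge operators of $\beta$-ensembles so that, after rescaling, their inverses converge almost surely in Hilbert--Schmidt norm. We give a short proof of their theorem that uses no stochastic calculus. A Lipschitz majorant of the Brownian path turns all of the operators into one family of $2\times2$ linear systems with positive off-diagonal coefficients. Two elementary differential relations then bound the resolvent kernels uniformly. The resolvent convergence holds for every continuous path that satisfies a mild growth condition.
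\end{abstract}

\section{Introduction}

For $\beta>0$ and $a>-1$, the Laguerre $\beta$-ensemble consists of $n$ points in $\R_+$ with joint density proportional to
\[
\prod_{i<j}|x_i-x_j|^\beta\prod_{i=1}^n x_i^{\frac\beta2(a+1)-1}e^{-\frac\beta2x_i}.
\]
Its smallest points have two possible scaling limits as $n\to\infty$. When $a$ stays fixed one sees the \emph{hard edge} process. Ram\'irez and Rider \cite{RR} identified it as the spectrum of
\begin{equation}\label{hard}
\begin{gathered}
\mathfrak G_{\beta,a}f=-\frac1{m_a}\Big(\frac{f'}{s_a}\Big)',\\
s_a(x)=e^{ax+\frac2{\sqrt\beta}B_a(x)},\qquad m_a(x)=e^{-(a+1)x-\frac2{\sqrt\beta}B_a(x)},
\end{gathered}
\end{equation}
acting in $L^2(\R_+,m_a)$, where $B_a$ is a standard Brownian motion. When $a$ grows with $n$ one sees the \emph{soft edge} process \cite{RRV,LVX}. Ram\'irez, Rider and Vir\'ag \cite{RRV} identified it as the spectrum of the stochastic Airy operator
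\begin{equation}\label{soft}
\Aop=-\frac{d^2}{dx^2}+x+\frac2{\sqrt\beta}B'
\end{equation}
in $L^2(\R_+)$, where $B'$ is white noise. Both operators carry a Dirichlet condition at $0$.

As $a\to\infty$, the rescaled hard edge process converges in law to the soft edge process. This is due to Borodin and Forrester \cite{BF} for the classical values of $\beta$, and to Ram\'irez and Rider \cite{RR,RRspike} in general. Dumaz, Li and Valk\'o \cite{DLV} lifted the limit to the operators. To state their result, write $(\theta_af)(x)=f(a^{2/3}x)$ and move the hard edge operator to $L^2(\R_+)$ by setting
\begin{equation}\label{Gdef}
\Gop=\theta_a^{-1}\,m_{2a}^{1/2}\,\mathfrak G_{\beta,2a}\,m_{2a}^{-1/2}\,\theta_a .
\end{equation}

\begin{theorem}[Operator level hard-to-soft transition, \cite{DLV}]\label{thm:main}
Fix $\beta>0$ and a standard Brownian motion $B$. Build $\Aop$ from $B$, and $\Gop$ from $B_{2a}(x)=a^{-1/3}B(a^{2/3}x)$. With probability one, $\Aop$ and, for all large $a$, $\Gop-a^2$ have Hilbert--Schmidt inverses, and
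\[
\lim_{a\to\infty}\big\|a^{4/3}(\Gop-a^2)^{-1}-\Aop^{-1}\big\|_{\HS}=0 .
\]
\end{theorem}

The purpose of this note is to give a short, self-contained proof. In this coupling all the operators are functions of the single path $W=\frac2{\sqrt\beta}B$, and they make sense for any continuous $W$. We deduce Theorem \ref{thm:main} from the following deterministic statement.

\begin{theorem}[Pathwise transition]\label{thm:path}
Let $W:\R_+\to\R$ be continuous, with
\begin{equation}\label{growth}
\sup_{x,t\ge0}\Big(W(t)-W(x)-|t-x|-\tfrac12\sqrt x\Big)<\infty ,
\end{equation}
and define the operators with $W$ in place of $\frac2{\sqrt\beta}B$. Then $\Aop$ and $\Gop$, $a\ge8$, are self-adjoint and have Hilbert--Schmidt resolvents. If $z\in\mathbb C$ is not an eigenvalue of $\Aop$, then $z$ lies in the resolvent set of $a^{-4/3}(\Gop-a^2)$ for all large $a$, and
\[
\lim_{a\to\infty}\Big\|\big(a^{-4/3}(\Gop-a^2)-z\big)^{-1}-(\Aop-z)^{-1}\Big\|_{\HS}=0 .
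\]
\end{theorem}

The proof in \cite{DLV} works directly at $z=0$. It compares each operator with its restriction to a finite interval, and obtains local convergence from the theory of stochastic flows. Most of the work goes into almost sure asymptotics for the Airy and Bessel Riccati diffusions. The latter has to be followed through several time regimes, uniformly in $a$. We know of no other proof. Li, Valk\'o and Xu \cite{LVX} adapt this scheme to tridiagonal matrices, and use the hard-to-soft transition as an input. Transitions from the edges to the bulk are treated through canonical systems in \cite{PP,P}, and sharp rates for operator limits of finite ensembles are given in \cite{Kwak}.

Two choices let us dispense with the diffusions. First, we write $W=Z-\Delta$, where $Z$ is a Lipschitz function lying \emph{above} $W$. Second, we work at a negative spectral parameter $z=-\lambda$, and return to $z=0$ only at the end. The eigenvalue equations then become linear systems whose coefficients are positive off the diagonal. One inequality, \eqref{Ubound} below, bounds the potential for all $x\ge 0$ and all $a\in[8,\infty]$ at once. The Airy operator is the case $a=\infty$ and needs no separate estimates.

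Several ingredients are borrowed. From \cite{DLV} we keep the construction of the resolvent kernel out of the Dirichlet solution, and the division of the kernel into a compact part and a tail. Splitting Brownian motion into a differentiable part and a small remainder, both controlled by the linear potential, is an idea of \cite{RRV}, where the differentiable part is a moving average. The pathwise definition of $\Aop$ comes from \cite{Blo,Min}. Lipschitz envelopes are classical, and were studied for Brownian paths in \cite{AE}. The argument showing that $0$ is not an eigenvalue is a standard form of spectral averaging. No result of these papers is used in the proof.

Section \ref{s:sys} rewrites the operators as first order systems. Section \ref{s:proof} derives both theorems from three lemmas. The two lemmas on resolvent kernels are proved in Section \ref{s:ker}, and the one on Brownian motion in Section \ref{s:BM}.

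\section{The operators $\Aop$ and $\Gop$ as first order systems}\label{s:sys}

Until Section \ref{s:BM}, $W$ is a fixed continuous function satisfying \eqref{growth}. We write AC for ``absolutely continuous on compact subsets of $\R_+=[0,\infty)$''. Relations involving derivatives hold almost everywhere.

\subsection{Domains and rescaling}

We use the same definitions as \cite{DLV}. The Airy operator is
\[
\Aop u=-(u'-Wu)'-Wu'+xu ,
\]
on the set of $u\in L^2(\R_+)$ such that $u$ and $u'-Wu$ are AC, $u(0)=0$, and $\Aop u\in L^2(\R_+)$. The domain of $\mathfrak G_{\beta,2a}$ is the set of $f\in L^2(\R_+,m_{2a})$ such that $f$ and $f'/s_{2a}$ are AC, $f(0)=0$, and $\mathfrak G_{\beta,2a}f\in L^2(\R_+,m_{2a})$. The definition in \cite{RR} also has a Neumann condition at infinity, which is redundant for $a\ge8$. Indeed, we will show that the operator is self-adjoint on the domain just given, so it has no proper self-adjoint restriction.

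Put $\eps=a^{-1/3}\in(0,\frac12]$ and
\[
\Hop_\eps=a^{-4/3}(\Gop-a^2),\qquad \Hop_0=\Aop .
\]
With $s(x)=s_{2a}(\eps^2x)$ and $m(x)=m_{2a}(\eps^2x)$, the definitions \eqref{hard} and \eqref{Gdef} give, for $\eps>0$,
\begin{equation}\label{Heps}
\begin{gathered}
\Hop_\eps u=-m^{-1/2}\Big(\frac{(m^{-1/2}u)'}{s}\Big)'-\eps^{-2}u,\\
s=e^{2x/\eps+\eps W},\qquad m=e^{-\eps^2x}/s .
\end{gathered}
\end{equation}

\subsection{A common first order system}

Define
\[
Z(x)=1+\sup_{t\ge0}\big(W(t)-|t-x|\big),\qquad \Delta=Z-W .
\]
By \eqref{growth}, $Z$ is finite and $\Delta(x)-\frac12\sqrt x$ is bounded above. As a supremum of $1$-Lipschitz functions, $Z$ is $1$-Lipschitz. So there is a constant $\kappa>0$ with
\begin{equation}\label{ZD}
|Z'|\le1,\qquad \Delta\ge1,\qquad \Delta(x)^2\le \frac x3+\kappa .
\end{equation}
We fix $\lambda=\kappa+2$. From now on $c$ and $C$ denote positive constants that depend only on $\kappa$ and may change from one occurrence to the next.

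For $0<\eps\le\frac12$ introduce the functions
\begin{align*}
\eta&=e^{-\eps\Delta}, & b&=\frac{1-\eta}\eps+\frac\eps2Z',\\
\mu&=e^{\eps\Delta-\eps^2x}, & U&=Z'+\frac{2-\eta-\mu}{\eps^2}+\lambda\mu .
\end{align*}
By Taylor expansion, as $\eps\to0$ they converge uniformly on compact sets to
\begin{equation}\label{lim}
\eta=\mu=1,\qquad b=\Delta,\qquad U=Z'+x-\Delta^2+\lambda ,
\end{equation}
and we take \eqref{lim} as their definition for $\eps=0$.

\begin{proposition}[The system]\label{pr:sys}
Let $0\le\eps\le\frac12$ and $u,f\in L^2(\R_+)$. Then $u$ is in the domain of $\Hop_\eps$ with $(\Hop_\eps+\lambda)u=f$ if and only if $u=\sqrt\mu\,v$ for an AC solution $(v,p)$ of
\begin{equation}\label{sys}
v'=-bv+\eta p,\qquad p'=Uv+bp-\sqrt\mu\,f
\end{equation}
with $v(0)=0$.
\end{proposition}

\begin{proof}
Let $\eps>0$ and $\gamma=x/\eps+\eps Z/2$. Then $s=\eta e^{2\gamma}$, $m=\mu e^{-2\gamma}$ and $b=\gamma'-\eta/\eps$. In terms of $g=m^{-1/2}u$ and $h=g'/s$, the equation $(\Hop_\eps+\lambda)u=f$ reads
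\[
g'=sh,\qquad h'=(\lambda-\eps^{-2})\,mg-m^{1/2}f .
\]
Substitute $g=e^\gamma v$ and $h=e^{-\gamma}(p+v/\eps)$, so that $u=\sqrt\mu\,v$. Since $\gamma$ is Lipschitz, $(g,h)$ is AC exactly when $(v,p)$ is. The two equations become
\begin{align*}
v'+\gamma'v&=\eta\,(p+v/\eps),\\
p'+v'/\eps-\gamma'(p+v/\eps)&=(\lambda-\eps^{-2})\mu v-\sqrt\mu\,f .
\end{align*}
The first is $v'=-bv+\eta p$. Inserting it into the second, and using $(b+\gamma')/\eps=Z'+(2-\eta)/\eps^2$, gives \eqref{sys}.

For $\eps=0$ take $v=u$ and $p=u'+\Delta u$. Then $u'-Wu=p-Zv$, so the AC conditions again match, and
\[
(\Aop+\lambda)u=-p'+Z'v+\Delta v'+(x+\lambda)v=-p'+\Delta p+Uv .\qedhere
\]
\end{proof}

\begin{proposition}[Bounds on the coefficients]\label{pr:coef}
For $0\le\eps\le\frac12$ we have
\begin{equation}\label{easy}
e^{-\Delta}\le\eta\le1,\qquad e^{-x/4}\le\mu\le C,\qquad \tfrac12\le b\le2\Delta ,
\end{equation}
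and
\begin{equation}\label{Ubound}
U\ge\tfrac12(1+x)\,\mu .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{lim} we may assume $\eps>0$. The bounds on $\eta$ and the lower bound on $\mu$ are immediate. From $\eps\Delta\le\frac14+\eps^2\Delta^2$ and \eqref{ZD} we get $\ln\mu\le(1+\kappa)/4$. Since $\Delta\ge1$, we have $1-\frac\eps2\le\frac{1-\eta}\eps\le\Delta$, which gives the bounds on $b$.

For $t\ge0$,
\[
\frac d{dt}\ln(2-e^{-t})=\frac1{2e^t-1}\ge e^{-2t}\ge1-2t ,
\]
and hence $2-e^{-t}\ge e^{t-t^2}$. Taking $t=\eps\Delta$ yields
\[
2-\eta\ge\mu\,e^{\eps^2(x-\Delta^2)}\ge\mu\big(1+\eps^2(x-\Delta^2)\big).
\]
We also have $Z'\ge-1\ge-(2-\eta)$. Therefore
\[
U\ge(\eps^{-2}-1)(2-\eta)+(\lambda-\eps^{-2})\mu
\ge\mu\big((1-\eps^2)(x-\Delta^2)+\lambda-1\big).
\]
By \eqref{ZD}, $(1-\eps^2)(x-\Delta^2)\ge\frac x2-\kappa$. As $\lambda=\kappa+2$, this proves \eqref{Ubound}.
\end{proof}

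\section{Proof of Theorems \ref{thm:main} and \ref{thm:path}}\label{s:proof}

The theorems rest on the following three lemmas.

\begin{lemma}[Uniform bounds on the kernels]\label{l:bound}
For $0\le\eps\le\frac12$, the operator $\Hop_\eps+\lambda$ maps its domain bijectively onto $L^2(\R_+)$. Its inverse $R_\eps$ has a symmetric integral kernel $K_\eps$, which satisfies $0\le K_\eps(x,y)\le C\min(x,y)$ and
\begin{equation}\label{weighted}
\iint_{0<x\le y}(1+y)^{1/4}K_\eps(x,y)^2\,dx\,dy\le C .
\end{equation}
\end{lemma}

\begin{lemma}[Convergence of the kernels]\label{l:conv}
For all $x,y>0$ we have $K_\eps(x,y)\to K_0(x,y)$ as $\eps\to0$.
\end{lemma}

\begin{lemma}[The Brownian path]\label{l:BM}
With probability one, $W=\frac2{\sqrt\beta}B$ satisfies \eqref{growth}, and $0$ is not an eigenvalue of $\Aop$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:path}]
By Lemma \ref{l:bound}, $R_\eps$ is Hilbert--Schmidt and self-adjoint. Hence $\Hop_\eps=R_\eps^{-1}-\lambda$ is self-adjoint with Hilbert--Schmidt resolvent. For every $L>0$, the bound \eqref{weighted} gives
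\[
\|R_\eps-R_0\|_{\HS}^2\le\iint_{[0,L]^2}(K_\eps-K_0)^2\,dx\,dy+C(1+L)^{-1/4}.
\]
The integral tends to $0$ with $\eps$, by Lemma \ref{l:conv} and bounded convergence. Since $L$ is arbitrary, $R_\eps\to R_0$ in Hilbert--Schmidt norm.

Now write
\[
\Hop_\eps-z=T_\eps\,(\Hop_\eps+\lambda),\qquad T_\eps=I-(\lambda+z)R_\eps .
\]
If $z$ is not an eigenvalue of $\Hop_0$, then $T_0$ is injective, and so it is invertible by the Fredholm alternative. It follows that $T_\eps$ is invertible for small $\eps$, with $T_\eps^{-1}\to T_0^{-1}$ in operator norm. Thus $(\Hop_\eps-z)^{-1}=R_\eps T_\eps^{-1}$ converges to $R_0T_0^{-1}=(\Hop_0-z)^{-1}$ in Hilbert--Schmidt norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{l:BM}, Theorem \ref{thm:path} applies almost surely with $z=0$.
\end{proof}

\section{Bounds and convergence for the resolvent kernels}\label{s:ker}

Let $(w,k)$ be the solution of the homogeneous system
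\begin{equation}\label{hom}
w'=-bw+\eta k,\qquad k'=Uw+bk,\qquad w(0)=0,\quad k(0)=1 .
\end{equation}
It exists and is unique, because the coefficients are measurable and locally bounded.

\begin{proposition}[The Dirichlet solution]\label{pr:dir}
Let $0\le\eps\le\frac12$. The function $k$ is increasing, and for $x>0$
\begin{gather}
k(x)\ge e^{x/2},\qquad w(x)\ge c\min(x,1)\,e^{x/4},\label{grow}\\
\int_x^\infty\Big(\frac\eta{w^2}+\frac U{k^2}\Big)dt\le\frac1{w(x)k(x)}.\label{prod}
\end{gather}
The ratio $r=w/k$ satisfies
\begin{equation}\label{ratio}
r'\le1-Ur^2,\qquad 0\le r(x)\le x .
\end{equation}
\end{proposition}

\begin{proof}
From \eqref{hom},
\[
(wk)'=\eta k^2+Uw^2 .
\]
This is positive, since $\eta,U>0$ and $w,k$ have no common zero. So $wk>0$ on $(0,\infty)$, and as $k(0)=1$, both $w$ and $k$ are positive there. The integrand in \eqref{prod} equals $-(1/(wk))'$, which proves \eqref{prod}. Next,
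\[
r'=\eta-2br-Ur^2\le1-Ur^2
\]
by \eqref{easy}. Together with $r(0)=0$ this gives \eqref{ratio}.

Finally, $k'\ge bk\ge k/2$, so $k$ is increasing and $k\ge e^{x/2}$. Solving the first equation of \eqref{hom} and keeping only the range $t\ge x-1$, we get from \eqref{ZD} and \eqref{easy} that
\[
w(x)=\int_0^x\eta(t)k(t)\,e^{-\int_t^xb}\,dt
\ge\min(x,1)\exp\Big(\tfrac{x-1}2-3\sqrt{\tfrac x3+\kappa}\Big).
\]
This implies the bound on $w$ in \eqref{grow}.
\end{proof}

For $x>0$ set
\[
S(x)=\int_x^\infty\frac{\eta}{w^2}\,dt,\qquad \hat w=wS,\qquad \hat k=kS-\frac1w .
\]
Differentiation shows that $(\hat w,\hat k)$ solves the differential equations in \eqref{hom} on $(0,\infty)$. It therefore extends to a solution on $\R_+$. Moreover,
\begin{equation}\label{second}
k\hat w-w\hat k=1,\qquad 0\le\hat w\le 1/k ,
\end{equation}
where the inequality is a consequence of \eqref{prod}. We define
\begin{equation}\label{kernel}
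K_\eps(x,y)=K_\eps(y,x)=\sqrt{\mu(x)\mu(y)}\;w(x)\,\hat w(y),\qquad 0\le x\le y .
\end{equation}

\begin{proof}[Proof of Lemma \ref{l:bound}]
We first prove the bounds for the function \eqref{kernel}. For $x\le y$ we have
\[
0\le K_\eps(x,y)\le C\,\frac{w(x)}{k(y)}\le Cr(x)\le Cx .
\]
Using \eqref{second}, \eqref{Ubound} and \eqref{prod}, in this order,
\begin{align*}
\int_x^\infty(1+y)^{1/4}K_\eps(x,y)^2\,dy
&\le\mu(x)w(x)^2\int_x^\infty(1+y)^{1/4}\frac{\mu(y)}{k(y)^2}\,dy\\
&\le\frac{2\mu(x)w(x)^2}{(1+x)^{3/4}}\int_x^\infty\frac{U(y)}{k(y)^2}\,dy
\;\le\;\frac{2\mu(x)r(x)}{(1+x)^{3/4}} .
\end{align*}
Since $\mu\le C\sqrt\mu$, the bounds \eqref{Ubound} and \eqref{ratio} give
\[
\mu r\le\frac{C\sqrt U\,r}{\sqrt{1+x}}\le\frac{C(1+Ur^2)}{\sqrt{1+x}}\le\frac{C(2-r')}{\sqrt{1+x}} .
\]
As $r\ge0$ and $r(0)=0$, integration by parts shows that $\int_0^N(1+x)^{-5/4}r'\,dx\ge0$ for every $N$. The left side of \eqref{weighted} is therefore at most
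\[
C\,\sup_{N>0}\int_0^N\frac{2-r'(x)}{(1+x)^{5/4}}\,dx\le8C .
\]
This proves \eqref{weighted}. In particular, $K_\eps\in L^2(\R_+^2)$.

It remains to check that $K_\eps$ inverts $\Hop_\eps+\lambda$. Given $f\in L^2(\R_+)$, put
\[
\binom{v(x)}{p(x)}=\binom{\hat w(x)}{\hat k(x)}\int_0^x\sqrt\mu\,wf\,dt+\binom{w(x)}{k(x)}\int_x^\infty\sqrt\mu\,\hat wf\,dt .
\]
The last integral converges because $\sqrt\mu\,\hat w\le Ce^{-t/2}$. By the identity in \eqref{second}, $(v,p)$ solves \eqref{sys}, and clearly $v(0)=0$. The function
\[
u(x)=\sqrt{\mu(x)}\,v(x)=\int_0^\infty K_\eps(x,y)f(y)\,dy
\]
lies in $L^2(\R_+)$. By Proposition \ref{pr:sys}, it is in the domain of $\Hop_\eps$ and $(\Hop_\eps+\lambda)u=f$.

By the same proposition, any element of the null space of $\Hop_\eps+\lambda$ is a multiple of $\sqrt\mu\,w$. This function is not in $L^2(\R_+)$, since $\mu w^2\ge ce^{x/4}$ for $x\ge1$ by \eqref{easy} and \eqref{grow}. Hence $\Hop_\eps+\lambda$ is injective.
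\end{proof}

\begin{proof}[Proof of Lemma \ref{l:conv}]
We indicate the dependence on $\eps$ by a subscript. The coefficients of \eqref{hom} converge uniformly on compact sets, so $w_\eps\to w_0$ uniformly on compact sets by Gronwall's inequality. Fix $0<x\le y$. For $t\ge y$, the bound \eqref{grow} gives
\[
\eta_\eps(t)\,w_\eps(t)^{-2}\le C\min(y,1)^{-2}e^{-t/2},
\]
so $S_\eps(y)\to S_0(y)$ by dominated convergence. Thus every factor in \eqref{kernel} converges.
\end{proof}

\section{Two properties of the Brownian path}\label{s:BM}

We use the classical formula
\[
P\Big(\sup_{h\ge0}\big(\sigma B(h)-h\big)>\rho\Big)=e^{-2\rho/\sigma^2},\qquad \sigma,\rho>0 .
\]

\begin{proof}[Proof of Lemma \ref{l:BM}]
For integers $n\ge0$ let
\[
M_n=\sup_{t\ge0}\big(|W(t)-W(n)|-|t-n|\big).
\]
Applying the formula to both signs, and to both directions of time from $n$, gives $P(M_n>\rho)\le4e^{-\beta\rho/2}$. By the Borel--Cantelli lemma, almost surely every $M_n$ is finite and $M_n\le\frac14\sqrt n$ for all large $n$. For $x\in[n,n+1]$ and $t\ge0$,
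\[
W(t)-W(x)\le|W(t)-W(n)|+|W(x)-W(n)|\le 2M_n+|t-x|+2 ,
\]
and \eqref{growth} follows.

For the second claim write $W(x)=\widetilde W(x)+\xi\min(x,1)$ with $\xi=W(1)$. The Gaussian variable $\xi$ is independent of $\widetilde W$. Condition on $\widetilde W$, which satisfies \eqref{growth} because it differs from $W$ by a bounded function. Let $\widetilde{\mathsf A}$ be the Airy operator built from $\widetilde W$; it is self-adjoint by Theorem \ref{thm:path}. Directly from the definition,
\[
\Aop=\widetilde{\mathsf A}+\xi\,\ind_{[0,1]},
\]
with the same domain.

Let $E$ be the set of $t\in\R$ for which $\widetilde{\mathsf A}+t\ind_{[0,1]}$ has a real null vector $u_t\ne0$. For distinct $t,t'\in E$, the symmetry of $\widetilde{\mathsf A}$ gives
\[
(t-t')\int_0^1u_tu_{t'}\,dx=0 .
\]
No $u_t$ vanishes identically on $[0,1]$, by uniqueness for the differential equation. So the $u_t$ restrict to nonzero orthogonal vectors of the separable space $L^2[0,1]$, and $E$ is countable.

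The event that $0$ is an eigenvalue of $\Aop$ is measurable, since it says that the Dirichlet solution of $\Aop u=0$ is square integrable. Given $\widetilde W$ it is the event $\{\xi\in E\}$, which has probability zero.
\end{proof}

\end{document}
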